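\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\Tight}{\mathrm{Tight}}
\newcommand{\PTAlg}{\textnormal{Ps-T-Alg}_p}
\newcommand{\LInj}{\mathrm{LInj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Recognising lax-idempotent pseudomonads by extending $2$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18N10, 18N15, 18C15}

\begin{abstract}
We give a short proof of Bourke's recognition criterion for lax-idempotent
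pseudomonads. The criterion allows $2$-cells to be extended along the unit, and
the required adjunction is obtained by extending a single $2$-cell. We also give
a direct proof of the converse, and a characterisation of lax-idempotent
pseudomonads which is valid on every $2$-category.
\end{abstract}
\maketitle

\section{Introduction}

The lax-idempotent pseudomonads of Kock \cite{Kock} and Z\"oberlein
\cite{Zoberlein} are an abstraction of free completion under colimits. They are
defined by an adjunction $\mu\dashv\eta_T$ between multiplication and unit.
Marmolejo and Wood \cite{MW} showed that they can equally be described in terms
of left Kan extensions along the unit.

Often one knows a forgetful pseudofunctor $U$ well, but knows of its left
biadjoint $F$ only that it exists. For this situation Bourke
\cite[Theorem 3.1]{Bourke} proved that $UF$ is lax-idempotent provided that $U$
is locally full and has the \emph{colax bilimit property}, a lifting condition on
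certain comma objects. His proof builds a $2$-cell
$1\Rightarrow\eta_{UA}\,U\epsilon_A$ from unspecified isomorphisms, and shows by
a sequence of pasting diagrams that two of its whiskerings are invertible. A lemma
of Riehl and Verity \cite[Lemma 2.1.11]{RV} then corrects this $2$-cell to the
unit of an adjunction.

Our aim is to give a simpler proof of this theorem. Instead of building a
candidate and then correcting it, we treat the first triangle equation as an
extension problem: it prescribes the restriction of the unknown $2$-cell along
$\eta_{UA}$. The colax bilimit property solves all such problems at once, since it
factors the prescribed $2$-cell into three pieces, each of which evidently
extends. The second triangle equation then follows by interchange. In this way the
invertibility arguments, the pasting diagrams and the correction lemma all
disappear.

The device of mapping a free object into a limit of an arrow, and then testing a
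$2$-cell by restriction along the unit, is not ours. It is used in \cite{Bourke},
and comes from the work of Blackwell, Kelly and Power \cite[4.2]{BKP} and of Lack
and Shulman \cite[Lemma 2.5]{LS} on weak morphism classifiers for strict
$2$-monads. The extension property that we use is the existence half of the Kan
extension property in \cite{MW}. Our contribution is to derive this half directly
from the criterion, and to observe that it suffices.

The paper is arranged as follows. Section \ref{sect:prelim} fixes notation, and
Section \ref{sect:core} contains the proof of the criterion, Theorem
\ref{thm:main}. Section \ref{sect:char}, which is not needed for that proof,
concerns converses. There we reprove the characterisation
\cite[Theorem 4.5]{Bourke} without weighted bilimits or mates, and use the proof
of Theorem \ref{thm:main} to obtain a characterisation which assumes no limits at
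all.

\section{Preliminaries}\label{sect:prelim}

\subsection{Biadjunctions and pseudomonads}

Our terminology agrees with \cite{Bourke}. In particular $2$-categories are
strict, and $\Ps(\ca,\cb)$ is the $2$-category of pseudofunctors, pseudonatural
transformations and modifications. Juxtaposition denotes composition of morphisms
and whiskering, and a dot denotes vertical composition of $2$-cells.

Let $F\dashv U\colon\ca\to\cb$ be a biadjunction of pseudofunctors, with unit
$\eta$ and counit $\epsilon$. We need two parts of its structure: the equivalences
\begin{equation}\label{eq:hom}
\ca(FX,B)\longrightarrow\cb(X,UB),\qquad k\longmapsto (Uk)\,\eta_X ,
\end{equation}
and the invertible modification $\theta\colon U\epsilon\circ\eta_U\Rightarrow 1_U$.
The biadjunction is \emph{lax-idempotent} when $\theta$ is the counit of an
adjunction $U\epsilon\dashv\eta_U$ in $\Ps(\ca,\cb)$. Precomposing with $F$ then
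gives an adjunction $\mu\dashv\eta_T$ whose counit is the unit constraint
$\theta_F$ of the pseudomonad $T=UF$. This is what it means for $T$ to be
\emph{lax-idempotent}.

\subsection{Pointwise adjunctions}

As in \cite{Bourke}, we use the following standard instance of doctrinal
adjunction \cite{Kelly}. We include its verification for completeness.

\begin{lemma}\label{lem:pointwise}
Let $e\colon P\to Q$ and $n\colon Q\to P$ be morphisms of $\Ps(\ca,\cb)$, and let
$\theta\colon en\Rightarrow 1$ be an invertible modification. If each $\theta_A$
is the counit of an adjunction $e_A\dashv n_A$, then $\theta$ is the counit of an
adjunction $e\dashv n$.
\end{lemma}

\begin{proof}
We need the units $\delta_A$ to form a modification: for $k\colon A\to B$, the
$2$-cells $(ne)_k\cdot(Pk)\delta_A$ and $\delta_B(Pk)$ from $Pk$ to $n_Be_B(Pk)$
must agree. By transposition under $e_B\dashv n_B$, it is enough that they agree
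after whiskering by $e_B$. After precomposition with the invertible constraint
$e_k\colon (Qk)e_A\Rightarrow e_B(Pk)$, this is the modification axiom for the
family $e_A\delta_A$. It holds because $e_A\delta_A=(\theta_Ae_A)^{-1}$.
\end{proof}

\subsection{Colax bilimits of arrows}

A \emph{colax cone} over a morphism $f\colon A\to B$ of a $2$-category $\cc$
consists of morphisms $p\colon C\to A$ and $q\colon C\to B$ and a $2$-cell
$\lambda\colon q\Rightarrow fp$. It is a \emph{colax bilimit} of $f$ when each
functor
\[
\cc(X,C)\longrightarrow\cc(X,B)/\cc(X,f),\qquad w\longmapsto(qw,\lambda w,pw)
\]
to the comma category is an equivalence. Essential surjectivity says that, for
$a\colon X\to A$ and $b\colon X\to B$, every $2$-cell
$\alpha\colon b\Rightarrow fa$ factors as
\begin{equation}\label{eq:factor}
b\xRightarrow{\ u\ }qw\xRightarrow{\ \lambda w\ }fpw\xRightarrow{\ fv\ }fa
\end{equation}
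for some $w\colon X\to C$ and invertible $u\colon b\Rightarrow qw$ and
$v\colon pw\Rightarrow a$. We are free to replace $w$ by an isomorphic morphism,
absorbing the isomorphism into $u$ and $v$.

A pseudofunctor $U\colon\ca\to\cb$ has the \emph{colax bilimit property} if every
morphism $f\colon UA\to UB$ of $\cb$ has a colax bilimit whose projections are the
images under $U$ of a span $A\leftarrow C\to B$ in $\ca$.

\section{The recognition criterion}\label{sect:core}

\begin{theorem}[Theorem 3.1 of \cite{Bourke}]\label{thm:main}
Let $F\dashv U\colon\ca\to\cb$ be a biadjunction in which $U$ is locally full and
has the colax bilimit property. Then the biadjunction is lax-idempotent, and hence
so is the pseudomonad $UF$.
\end{theorem}

\begin{proof}
Call a morphism $UA\to UB$ \emph{tight} if it is isomorphic to $Uk$ for some
$k\colon A\to B$. Identities are tight, as are composites of tight morphisms. For
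$X\in\cb$ write $\eta=\eta_X$. The equivalence \eqref{eq:hom} factors as
\[
\ca(FX,B)\xrightarrow{\ U\ }\Tight(FX,B)\xrightarrow{\ -\circ\eta\ }\cb(X,UB)
\]
through the full subcategory of $\cb(UFX,UB)$ on the tight morphisms. The first
functor is essentially surjective by definition, full by hypothesis, and faithful
because the composite is. Therefore:
\begin{itemize}
\item[(T)] \emph{Restriction along $\eta$ is an equivalence
$\Tight(FX,B)\to\cb(X,UB)$.}
\end{itemize}
We claim that $2$-cells still extend when only their source is tight:
\begin{itemize}
\item[(E)] \emph{If $g,f\colon UFX\to UB$ and $g$ is tight, then every
$\alpha\colon g\eta\Rightarrow f\eta$ equals $\beta\eta$ for some
$\beta\colon g\Rightarrow f$.}
\end{itemize}
Indeed, $f$ has a colax bilimit $\lambda\colon q\Rightarrow fp$ with tight
projections $p\colon UC\to UFX$ and $q\colon UC\to UB$. Factor $\alpha$ as in
\eqref{eq:factor}. By (T) we may take $w=h\eta$ with $h\colon UFX\to UC$ tight, so
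that $\alpha$ is the composite
\[
g\eta\xRightarrow{\ u\ }qh\eta\xRightarrow{\ \lambda h\eta\ }fph\eta
\xRightarrow{\ fv\ }f\eta .
\]
Since $g$, $qh$, $ph$ and $1_{UFX}$ are tight, (T) gives
$\bar u\colon g\Rightarrow qh$ and $\bar v\colon ph\Rightarrow 1$ with
$\bar u\eta=u$ and $\bar v\eta=v$. Then
$\beta=f\bar v\cdot\lambda h\cdot\bar u$ proves (E).

Now fix $A\in\ca$, take $X=UA$, and write $e=U\epsilon_A$ and
$\theta=\theta_A\colon e\eta\Rightarrow 1$. By (E) with $g=1$ and $f=\eta e$,
there is a $2$-cell
\[
\delta\colon 1\Rightarrow\eta e\qquad\text{with}\qquad\delta\eta=\eta\theta^{-1}.
\]
This is one triangle equation for $e\dashv\eta$. The other asks that
$\theta e\cdot e\delta\colon e\Rightarrow e$ be the identity. As $e$ is tight,
(T) lets us check this after restriction along $\eta$, where interchange gives
\[
(\theta e\cdot e\delta)\eta=\theta e\eta\cdot e\eta\theta^{-1}
=\theta^{-1}\cdot\theta=1 .
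\]
Thus $U\epsilon_A\dashv\eta_{UA}$ with counit $\theta_A$ for every $A$, and Lemma
\ref{lem:pointwise} completes the proof.
\end{proof}

\begin{remark}\label{rem:used}
Of the universal property we used only the factorisation \eqref{eq:factor}, and we
did not use that $u$ and $v$ are invertible. The last paragraph of the proof used
only (T) and (E). The word ``tight'' is borrowed from \cite{LS}.
\end{remark}

\begin{remark}[\emph{Variants}]
The variants in \cite[Remark 3.3]{Bourke} are covered too. Reversing $2$-cells
gives the colax-idempotent case. For the pseudo-idempotent case one assumes that
$\lambda$ is invertible and that \eqref{eq:factor} is available, with $u$ and $v$
invertible, for invertible $\alpha$ only. This suffices, since $\eta\theta^{-1}$
is invertible. By (T) the $2$-cells $\bar u$ and $\bar v$ are invertible, hence so
is $\delta$, and $U\epsilon\dashv\eta_U$ is an adjoint equivalence.
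\end{remark}

\section{Characterisations of lax-idempotent pseudomonads}\label{sect:char}

For a pseudomonad $T$ on $\cc$, let $U^T\colon\PTAlg\to\cc$ be the forgetful
$2$-functor from pseudoalgebras and pseudomorphisms. It has a left biadjoint
$F^T$, and this biadjunction induces $T$. We give two converses to Theorem
\ref{thm:main}, the first with and the second without an assumption on limits.

\subsection{Kan injectives and colax bilimits}

Let $j\colon X\to Y$ be a morphism of $\cc$. Call $k\colon Y\to Z$ a
\emph{$j$-extension} if, for every $k'\colon Y\to Z$, restriction along $j$ is a
bijection from $2$-cells $k\Rightarrow k'$ to $2$-cells $kj\Rightarrow k'j$. An
invertible $2$-cell $x\cong kj$ exhibits $k$ as a left Kan extension of $x$ along
$j$ precisely when $k$ is a $j$-extension. The object $Z$ is \emph{Kan injective}
with respect to $j$ if every $x\colon X\to Z$ is isomorphic to $kj$ for some
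$j$-extension $k$.

Let $\LInj(T)$ be the locally full sub-$2$-category of $\cc$ whose objects are Kan
injective with respect to every $\eta_X\colon X\to TX$, and whose morphisms
preserve left Kan extensions along every $\eta_X$. Like \cite{Bourke}, we rely
here on the following description of pseudoalgebras, which rests on \cite{MW}.

\begin{theorem}[Theorem 2.7 of \cite{DLS}]\label{thm:DLS}
If $T$ is lax-idempotent, then $\PTAlg$ and $\LInj(T)$ are $2$-equivalent over
$\cc$.
\end{theorem}

The next lemma is a special case of \cite[Proposition 4.4]{Bourke}. We prove it
directly, imitating the usual computation of colimits in a comma category.

\begin{lemma}\label{lem:comma}
Let $A$ and $B$ be Kan injective with respect to $j\colon X\to Y$, and let
$\lambda\colon q\Rightarrow fp$ be a colax bilimit, with vertex $C$, of any
morphism $f\colon A\to B$. Then $C$ is Kan injective with respect to $j$, and $p$
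and $q$ preserve left Kan extensions along $j$.
\end{lemma}

\begin{proof}
Given $x\colon X\to C$, choose $j$-extensions $a$ and $b$ with $aj\cong px$ and
$bj\cong qx$. The composite $bj\cong qx\Rightarrow fpx\cong faj$ extends to a
$2$-cell $\beta\colon b\Rightarrow fa$. Choose $k\colon Y\to C$ with
$(qk,\lambda k,pk)\cong(b,\beta,a)$. Then $kj$ and $x$ have isomorphic images in
the comma category, so $kj\cong x$. Moreover $pk$ and $qk$ are $j$-extensions.

A $2$-cell $k\Rightarrow k'$ amounts to a pair $u\colon qk\Rightarrow qk'$ and
$v\colon pk\Rightarrow pk'$ satisfying $\lambda k'\cdot u=fv\cdot\lambda k$, and
similarly for $2$-cells $kj\Rightarrow k'j$. Restriction along $j$ is bijective on
the $2$-cells $u$ and on the $2$-cells $v$. The equation is between $2$-cells with
source $qk$, so it holds if and only if its restriction does. Hence $k$ is a
$j$-extension. It is therefore a left Kan extension of $x$, and it is preserved by
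$p$ and $q$ because $pk$ and $qk$ are $j$-extensions.
\end{proof}

\begin{theorem}[Theorem 4.5 of \cite{Bourke}]\label{thm:char}
A pseudomonad $T$ on a $2$-category $\cc$ with colax bilimits of arrows is
lax-idempotent if and only if $U^T$ is locally full and has the colax bilimit
property.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:main} for $F^T\dashv U^T$. For necessity, both
conditions are invariant under $2$-equivalence over $\cc$, so Theorem
\ref{thm:DLS} lets us replace $U^T$ by the inclusion $\LInj(T)\to\cc$. This is
locally full by definition, and has the colax bilimit property by Lemma
\ref{lem:comma}.
\end{proof}

\subsection{Doing without limits}

Call a colax cone over $f$ \emph{covering} if every $2$-cell $b\Rightarrow fa$ has
a factorisation \eqref{eq:factor}, where $u$ and $v$ need not be invertible. This
is a representable form of the existence part of Guitart's condition for an exact
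square \cite{Guitart}. Every colax bilimit is covering. Say that $U$ has the
\emph{covering property} if every $f\colon UA\to UB$ has a covering cone whose
projections are the images under $U$ of a span $A\leftarrow C\to B$.

\begin{theorem}\label{thm:covering}
For a biadjunction $F\dashv U$ with $U$ locally full, the following are
equivalent.
\begin{enumerate}
\item $U$ has the covering property.
\item The extension property \textup{(E)} holds for all $X$ and $B$.
\item The biadjunction is lax-idempotent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{rem:used}, the proof of Theorem \ref{thm:main} shows that (1)
implies (2) and that (2) implies (3). Assume (3) and let $f\colon UA\to UB$. Write
$\eta=\eta_{UA}$, $e=U\epsilon_A$ and $\theta=\theta_A$, and let $\delta$ be the
unit of $e\dashv\eta$. By \eqref{eq:hom} there are a morphism $q=Uk$, with
$k\colon FUA\to B$, and an invertible $\sigma\colon q\eta\Rightarrow f$. Consider
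the cone
\[
\lambda=\sigma e\cdot q\delta\colon q\Rightarrow fe ,
\]
whose projections are the images of $\epsilon_A$ and $k$. The triangle equation
$\delta\eta=\eta\theta^{-1}$ and interchange give
$\lambda\eta=f\theta^{-1}\cdot\sigma$. Hence any $\alpha\colon b\Rightarrow fa$
factors as
\[
\alpha=f\theta a\cdot\lambda\eta a\cdot(\sigma^{-1}a\cdot\alpha),
\]
which is \eqref{eq:factor} with $w=\eta a$. So the cone is covering.
\end{proof}

\begin{corollary}
A pseudomonad $T$ on an arbitrary $2$-category is lax-idempotent if and only if
$U^T$ is locally full and has the covering property.
\end{corollary}

\begin{proof}
A biadjunction is lax-idempotent if and only if its induced pseudomonad is
\cite[Proposition 2.5.12]{Stepan}, and $U^T$ is locally full for lax-idempotent
$T$ by Theorem \ref{thm:DLS}. Now apply Theorem \ref{thm:covering} to
$F^T\dashv U^T$.
\end{proof}

\begin{remark}
The covering property is strictly weaker than the colax bilimit property. For
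instance, the identity $2$-functor on any $2$-category $\cc$ has the former, but
has the latter only when $\cc$ has colax bilimits of arrows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKP} R.~Blackwell, G.~M.~Kelly and A.~J.~Power,
\emph{Two-dimensional monad theory}, J. Pure Appl. Algebra \textbf{59} (1989),
1--41.

\bibitem{Bourke} J.~Bourke,
\emph{A recognition criterion for lax-idempotent pseudomonads},
arXiv:2512.05631 (2025).

\bibitem{DLS} I.~Di Liberti, G.~Lobbia and L.~Sousa,
\emph{KZ-pseudomonads and Kan injectivity}, Theory Appl. Categ. \textbf{40}
(2024); arXiv:2211.00380.

\bibitem{Guitart} R.~Guitart,
\emph{Relations et carr\'es exacts}, Ann. Sci. Math. Qu\'ebec \textbf{4} (1980),
103--125.

\bibitem{Kelly} G.~M.~Kelly,
\emph{Doctrinal adjunction}, in: Category Seminar (Sydney, 1972/1973), Lecture
Notes in Math. \textbf{420}, Springer, 1974, 257--280.

\bibitem{Kock} A.~Kock,
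\emph{Monads for which structures are adjoint to units}, J. Pure Appl. Algebra
\textbf{104} (1995), 41--59.

\bibitem{LS} S.~Lack and M.~Shulman,
\emph{Enhanced $2$-categories and limits for lax morphisms}, Adv. Math.
\textbf{229} (2012), 294--356.

\bibitem{MW} F.~Marmolejo and R.~J.~Wood,
\emph{Kan extensions and lax idempotent pseudomonads}, Theory Appl. Categ.
\textbf{26} (2012), 1--29.

\bibitem{RV} E.~Riehl and D.~Verity,
\emph{Elements of $\infty$-category theory}, Cambridge University Press, 2022.

\bibitem{Stepan} M.~\v{S}t\v{e}p\'an,
\emph{Lax structures in $2$-category theory}, PhD thesis, Masaryk University;
arXiv:2504.04467 (2025).

\bibitem{Zoberlein} V.~Z\"oberlein,
\emph{Doctrines on $2$-categories}, Math. Z. \textbf{148} (1976), 267--279.

\end{thebibliography}
\end{document}
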